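\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{{\mathbb S^3}}
\newcommand{\T}{{\mathbb S^1}}
\newcommand{\p}{{\overline p}}
\newcommand{\q}{{\overline q}}
\newcommand{\e}{{\overline e}}
\newcommand{\PS}{{\overline{P_S}}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
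\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\title[The Gysin braid by truncation]{The Gysin braid for $\mathbb S^3$-actions:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Royo Prieto and Saralegi-Aranguren associated to a smooth action of $\G$ on a manifold $M$ a braid of four exact sequences. It links the cohomology of $M$, the intersection cohomology of $M/\G$ and an exotic term carried by $M^{\T}$.

We obtain this braid by a short argument. Away from the fixed points, the complexes involved are truncations of a single complex of sheaves, and the exotic term comes from one of its cohomology sheaves.

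The argument also shows that the published formula for the exotic term fails for one critical value of the perversity on certain fixed strata. We prove the formula in all other cases, and we compute the defect in the critical one.
\end{abstract}

\maketitle

When $\G$ acts freely on a manifold $M$, the projection $\pi\colon M\to M/\G$ is a sphere bundle, with Gysin sequence
\[
\cdots\to H^{*-4}(M/\G)\to H^*(M/\G)\to H^*(M)\to H^{*-3}(M/\G)\to\cdots .
\]
Saralegi \cite{Sa93} extended this sequence to semi-free actions by using the intersection cohomology of the orbit space. One-dimensional isotropy groups produce a further term, which was found in \cite{RS13} for ordinary cohomology.

The general case is the subject of \cite{RS25}. Its main result, Theorem~3, concerns a \emph{mobile} action, that is, one with a three-dimensional orbit, and a perversity $\overline0\le\p\le\overline t$. It asserts that there is an exact commutative braid
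\medskip
\begin{equation}\label{braid}
\vcenter{\xymatrix@C=1mm@R=7mm{
H^*_{\p}(M/\G)\ar[rd]|4\ar@/^6mm/[rr]|1 && H^*(M)\ar[rd]|1\ar@/^6mm/[rr]|3 &&
H^{*-3}_{\p-\e}(M/\G)\ar[rd]|3\ar@/^6mm/[rr]|2 && \Ex^{*+1}\\
& H^*(K)\ar[ru]|3\ar[rd]|4 && H^*(G)\ar[ru]|2\ar[rd]|1 && H^{*+1}(K)\ar[ru]|4\ar[rd]|3\\
H^{*-4}_{\p-\e}(M/\G)\ar[ru]|3\ar@/_6mm/[rr]|2 && \Ex^*\ar[ru]|2\ar@/_6mm/[rr]|4 &&
H^{*+1}_{\p}(M/\G)\ar[ru]|4\ar@/_6mm/[rr]|1 && H^{*+1}(M)
}}
\end{equation}
\medskip

\noindent with the following notation.
\begin{itemize}
\item $\mathscr S_1$ and $\mathscr S_3$ are the families of strata with isotropy groups of dimension $1$ and $3$. The Euler perversity $\e$ is $2$ on $\mathscr S_1$ and $4$ on $\mathscr S_3$.
\item The Gysin term $G$ is the cokernel of $\pi^*$, and the co-Gysin term $K$ is the kernel of the integration along the orbits.
\item For $S\in\mathscr S_1$, and $Q\in\mathscr S_3$ contained in $\overline S$, we put
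\[
p_S=\lfloor\p(S)/2\rfloor,\qquad a_S=2p_S+2,\qquad \epsilon_S=-(-1)^{p_S},\qquad \PS(Q)=\p(Q)-a_S .
\]
\item The exotic term is
\begin{equation}\label{ex}
\Ex^*=\prod_{S\in\mathscr S_1}H^{*-a_S}_{\PS}\bigl(\overline S^{\,\T}\bigr)^{\epsilon_S},
\end{equation}
where the exponent selects an eigenspace of the quaternion $j$. (A direct sum is written in \cite{RS25}. The product is needed when $\mathscr S_1$ is infinite.)
\end{itemize}

\medskip

This statement needs a correction: \emph{as printed, it is false for some perversities}, already for a linear action on $\R^7$ (Example~\ref{counter}). To describe the exceptions, let $V$ be the normal space of a stratum $Q\in\mathscr S_3$, and let $k_Q=\dim V^{\T}$. If $k_Q\ge1$, choose among the strata $S\in\mathscr S_1$ with $Q\subset\overline S$ one for which $p_S$ is largest. (There is only one such stratum when $k_Q\geq2$.) We call $Q$ \emph{critical} if
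\begin{equation}\label{critical}
k_Q\ge1,\qquad \PS(Q)=k_Q-1\qquad\text{and}\qquad\det\bigl(j|_{V^{\T}}\bigr)=\epsilon_S .
\end{equation}
Theorem~\ref{main} below gives the braid for every mobile action and every $\overline0\le\p\le\overline t$. Its exotic term is \eqref{ex} when no stratum is critical. In general it differs from \eqref{ex} by the twisted cohomology of the critical strata.

\medskip

As in \cite{RS25}, the braid is that of a triple $B\subset K\subset A$, where $A$ consists of the invariant intersection forms and $B$ of the basic ones. The work lies in computing the cohomology of $A/K$ and of $K/B$. The proof in \cite{RS25}, the only one we know of, does this with adjusted metrics, Euler forms, a Gysin sequence for circle actions, a description of the forms on a twisted product, and a chain of Mayer--Vietoris reductions. We use none of these, and no lemma of that paper. Our argument has three steps.
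\begin{itemize}
\item The cohomology of $A/K$ is found by counting degrees on a link, in the same way for both kinds of strata.
\item Let $\lambda$ be the integration operator and give $E=A[u]$ the differential $d+u\lambda$. Along $S\in\mathscr S_1$, the complexes $B$ and $K$ are the truncations of $E$ in degrees $\p(S)$ and $\p(S)+2$. So $K/B$ is the cohomology of $E$ in the single even degree $a_S$ of that range.
\item Along $Q\in\mathscr S_3$, both $B$ and $K$ are truncated in degree $\p(Q)$. A quotient of truncations need not be the truncation of the quotient, and the difference is the defect at the critical strata.
\end{itemize}

The triple, the inclusion in Proposition~\ref{image} and the use of radial homotopies come from \cite{RS25}. The complex $E$ is the small Cartan model of Goresky, Kottwitz and MacPherson \cite{GKM}; see also \cite{AM}. We do not need to know that it computes equivariant cohomology. Kiem and Woolf \cite{KW} described the intersection cohomology of certain symplectic quotients by truncating the equivariant complex, and our second step is in that spirit. The third step uses Deligne's construction \cite{GM}.

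\medskip

Manifolds are smooth, Hausdorff, second countable and without boundary, and coefficients are real. We view $\G$ as the unit quaternions and $\T$ as the unit complex numbers. The normalizer $N$ of $\T$ is $\T\sqcup j\,\T$, so $\Z_2=N/\T$ acts on $M^{\T}$ through $j$. We fix a mobile action and a perversity $\overline0\le\p\le\overline t$. See \cite{Bre} for slices and invariant tubes. Statements of \cite{RS25} are numbered as in its arXiv version.

Sections 1 and 2 set up the complexes and describe their stalks. Section 3 carries out the three steps. Section 4 contains the theorem and the counterexample.

\tableofcontents

\section{Intersection cohomology}

\subsection{Strata and tubes}\label{tubes}
For $i=0,1,3$, let $F_i$ be the set of points whose isotropy group has dimension $i$, and let $\mathscr S_i$ be the family of its connected components. We write $S$ for a \emph{semi-mobile} stratum (in $\mathscr S_1$), $Q$ for a \emph{fixed} stratum (in $\mathscr S_3$), and $Z$ for either. Points outside $\Sigma=F_1\cup F_3$ are \emph{regular}. The isotropy groups on $S$ are conjugate to $\T$ or to $N$. Hence
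\begin{equation}\label{S}
S=\bigl(\Sp^2\times S^{\T}\bigr)/\Z_2 ,
\end{equation}
where $\Z_2$ acts antipodally on $\Sp^2=\G/\T$.

We fix an invariant Thom--Mather system; one is constructed in \cite[\S1]{RS13}. It consists of invariant tubular neighborhoods $\tau_1\colon T_1\to F_1$ in $M\sm F_3$ and $\tau_3\colon T_3\to F_3$ in $M$, with radius functions $\rho_1$ and $\rho_3$, such that
\[
(\tau_3,\rho_3)\circ\tau_1=(\tau_3,\rho_3)\quad\text{on}\quad T_1\cap T_3=\tau_1^{-1}(T_3\cap F_1).
\]
As usual, the sets $\{\rho_1\le c\}$ and $\{\rho_3\le c\}$ are closed in $M\sm F_3$ and in $M$ respectively. We write $\tau_Z,\rho_Z$ for the restrictions to the tube of $Z$.

A vector field on $F_3\times(0,\infty)$ has a \emph{controlled lift} to $T_3\sm F_3$ (cf.~\cite{Ma}). This is an invariant lift whose flow, on $\{\rho_1<3\}$, commutes with $\tau_1$ and preserves $\rho_1$. To get one, lift the field to $F_1$, then to $T_1$ by a metric connection, patch with any lift away from $\{\rho_1\le3\}$, and average.

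\subsection{Intersection forms}
For a form $\omega$ on $M\sm\Sigma$ we write $\|\omega\|_Z\le n$ if, near $Z$, the contraction of $\omega$ with any $n+1$ vectors tangent to the fibers of $\tau_Z$ is zero. For $n<0$ this means that $\omega$ vanishes near $Z$. The perverse degree $\|\cdot\|_Z$ is at most the degree, is subadditive under products, and is raised by at most one by $d$. It is not increased by contractions, nor by pull-backs along maps sending fibers into fibers.

A \emph{perversity} $\q$ assigns an integer to each $Z$. The top perversity is $\overline t(Z)=\codim Z-2$. We call $\omega$ a \emph{$\q$-intersection form} if $\|\omega\|_Z\le\q(Z)$ and $\|d\omega\|_Z\le\q(Z)$ for every $Z$. The basic $\q$-intersection forms make up a complex $B_\q$, whose cohomology is $H^*_\q(M/\G)$.

In the same way, $H^*_{\PS}(\overline S^{\,\T})$ is the cohomology of the forms on $S^{\T}$ that satisfy these conditions, for $\PS$, at the fixed strata $Q\subset\overline S$.

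These are the definitions of \cite{RS25}, except that there ``near $Z$'' means ``on $\{\rho_Z<2\}$''. Remark~\ref{souls} shows that this changes no cohomology group.

\section{Invariant differential forms}

\subsection{The complexes}
Let $X_1,X_2,X_3$ be the fundamental vector fields of the standard basis of $\mathfrak{su}(2)$. Up to sign, the integration operator of \cite{RS25} is $\lambda=i_{X_3}i_{X_2}i_{X_1}$. It kills basic forms and sends invariant forms to basic forms. By Cartan's formula, $\lambda d=-d\lambda$ on invariant forms.

Let $A$ be the complex of invariant $\p$-intersection forms, and put
\[
B=B_\p,\qquad K=A\cap\ker\lambda,\qquad I=\lambda A,\qquad G=A/B,\qquad C=K/B .
\]
Then $I\subset B\subset K\subset A$, and $\lambda$ identifies $A/K$ with $I[-3]$.

Let $E=A[u]$, with $\deg u=4$ and differential $d+u\lambda$. It contains $K$ as a subcomplex. We need two facts about $E$:
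\begin{gather}
0\to E[-4]\xrightarrow{\ u\ }E\to A\to0\quad\text{is exact},\label{u}\\
H^i(E/K)\cong H^{i-4}(E/I).\label{shift}
\end{gather}
The first is clear. For the second, consider the subcomplex $A\oplus uI$ of $E$. Its quotient by $K$ is the cone of the isomorphism $A/K\to I[-3]$, so it is acyclic. Finally $E/(A\oplus uI)=u\,(E/I)$.

\subsection{The sheaves}
Applying these definitions to the invariant open subsets of $M$ gives complexes of sheaves $\cA,\cB,\cK,\cI,\cC,\cE$ on $M/\G$. We write $\cF_x$ for the stalk of $\cF$ at the orbit of $x$.

These sheaves are modules over the invariant functions that, near each $Z$, are constant along the fibers of $\tau_Z$. There are partitions of unity by such functions, built from bump functions of the form $\varphi(\tau_Z)\psi(\rho_Z)$. So the sheaves are fine. In particular, their global sections are $A,B,K,I,C,E$ and compute their hypercohomology.

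For $\overline0\le\p\le\overline t$, the $\p$-intersection forms are a fine resolution of the constant sheaf on the manifold $M$ \cite{Bry,Sa05}. Averaging over $\G$ is homotopic to the identity \cite[Ch.~IV]{GHV}, and the usual homotopy preserves perverse degrees. Therefore
\begin{equation}\label{A}
\cA\simeq R\pi_*\R,\qquad H^*(A)=H^*(M),\qquad H^*(\cA_x)=H^*(\G\cdot x).
\end{equation}

\subsection{Links}
Let $x\in Z$, with isotropy group $\Gamma$, and let $\Sp(V)$ be the unit sphere of the fiber $V$ of $\tau_Z$ at $x$. The \emph{link} of $x$ is the compact $\G$-manifold $L=\G\times_\Gamma\Sp(V)\subset M$. It inherits strata, tubes and a perversity, so we have complexes $A(L)$, $B(L)$, and so on. If $Z$ is semi-mobile, every point of $L$ is regular. If $Z$ is fixed, $L$ is a sphere without fixed points.

The orbit of $x$ has a basis of invariant neighborhoods $W_\delta$ with
\[
W_\delta\sm Z=\G\times_\Gamma\bigl(U_\delta\times(0,\delta)\times\Sp(V)\bigr).
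\]
Here $U_\delta$ is a ball in a slice of $Z$, and $\tau_Z$ forgets the last two factors. If $Z$ is fixed, we build this product from the flows of controlled lifts. Then, near $F_1$, the map $\tau_1$ is the product of $\tau_1|_L$ with the identity of $U_\delta\times(0,\delta)$.

For $F=A,B,K$, let $F(L)_n\subset F(L)$ consist of the forms $\omega$ such that $\omega$ and $d\omega$ are killed by any $n+1$ vectors tangent to the fibers of $L\to\G/\Gamma$. Put
\[
I(L)_n=\lambda A(L)_n,\qquad C(L)_n=K(L)_n/B(L)_n,\qquad E(L)_n=A(L)_n[u].
\]
The truncation $\sigma_nF$ of a complex $F$ consists of the elements of degree $<n$ and the cocycles of degree $n$. Any subcomplex containing $\sigma_nF$ has the same cohomology as $F$ in degrees $\le n$. Finally, $\iota$ denotes the inclusion of the complement of $F_3$ in $M/\G$.

\begin{lemma}\label{cone}
Let $x\in Z$ and $n=\p(Z)$.
\begin{enumerate}[\rm(a)]
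\item For $F=A,B,K,I,C,E$, the pull-back $F(L)_n\to\cF_x$ is a quasi-isomorphism. If $Z$ is fixed, so is $F(L)\to(\iota_*\iota^*\cF)_x$.
\item For $F=A,B,K,E$ we have $\sigma_nF(L)\subset F(L)_n$. Equality holds for $F=B$, and also for $F=A,K$ if $Z$ is fixed.
\item $H^i(\cK_x)=0$ for $i>n+4-\e(Z)$.
\end{enumerate}
The statements about $B$ hold for $B_\q$, with $n=\q(Z)$, for every perversity $\q$.
\end{lemma}

\begin{proof}
(a) A germ is represented by a form that satisfies the condition at $Z$ on the whole of some $W_\delta$. Contract $U_\delta\times(0,\delta)$ linearly to $(0,\delta/2)$. This retracts $W_\delta\sm Z$ onto a copy of $L$, through equivariant maps that send the fibers of the tubes into fibers. The associated homotopy operator therefore increases no perverse degree, and it anticommutes with the $i_{X_\ell}$ and with $\lambda$. So it is a homotopy on each of the six complexes, with or without the condition at $Z$. Now let $\delta\to0$.

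(b) The inclusion holds for degree reasons. If $Z$ is fixed, the fiber of $L\to\G/\Gamma$ is all of $L$, which gives equality for $A$ and $K$. In general, the fibers and the orbits together span the tangent spaces of $L$. So a basic form of degree $>n$ that is killed by any $n+1$ fiber vectors is zero, which gives equality for $B$.

(c) The complex $K(L)_n$ vanishes in degrees $>n+\dim\G/\Gamma$, and $\dim\G/\Gamma=4-\e(Z)$.
\end{proof}

\begin{remark}\label{souls}
Let $F$ be $A$, $B_\q$, $K$ or the complex of $\PS$-intersection forms. Let $F'\subset F$ be defined by imposing the conditions on the whole of $D_Z=\{\rho_Z<2\}$, as in \cite{RS25}. We check that $F/F'$ is acyclic.

Let $\xi_1$ be the Euler vector field of $T_1$, and let $\xi_3$ be a controlled lift of $\rho\,\partial_\rho$. For $i=1,3$, let $f_i\ge0$ be an invariant function of $(\tau_i,\rho_i)$ that vanishes for $\rho_i\ge3$. The forward flow of $-f_i\xi_i$ is equivariant, maps each $D_Z$ into itself, and there sends fibers of $\tau_Z$ into fibers. By the homotopy formula, its time-one map acts as the identity on $H^*(F/F')$. Given $\omega\in F$, take $f_3$ large enough and then $f_1$ large enough. The two successive pull-backs carry $\omega$ into $F'$. Hence $H^*(F/F')=0$.
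\end{remark}

\section{The integration operator}

\subsection{The image}

\begin{proposition}\label{image}
We have $\cB_{\p-\e}\subset\cI$, and this inclusion is a quasi-isomorphism.
\end{proposition}

\begin{proof}
There is an invariant $3$-form $\nu$ on $M\sm\Sigma$ with $\lambda\nu=1$ and with perverse degree $\le1$ on each $\{\rho_S<2\}$. Indeed, these conditions are affine and invariant. By a partition of unity and averaging, it is enough to satisfy them locally. Now $\tau_S$ has rank two on each regular orbit. So, locally, some form $\tau_S^*\alpha\wedge\zeta$ with $\deg\alpha=2$ and $\deg\zeta=1$ is nonzero on $(X_1,X_2,X_3)$, and we divide it by that value.

We have $\|\nu\|_Z,\|d\nu\|_Z\le\e(Z)$ for all $Z$; on fixed strata this holds for degree reasons. So $\beta\in\cB_{\p-\e}$ gives $\nu\wedge\beta\in\cA$, with $\lambda(\nu\wedge\beta)=\beta$. This proves the inclusion. It is an equality at regular points.

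We treat the semi-mobile points next, and then the fixed points. In each case we may thus assume that $B_{\p-\e}(L)\to I(L)$ is a quasi-isomorphism. Let $x\in Z$, $n=\p(Z)$ and $m=n-\e(Z)$.

$\bullet$ \emph{Degrees $i\le m$.} By Lemma~\ref{cone}, it suffices to see that $\sigma_mI(L)\subset I(L)_n$. If $Z$ is semi-mobile, then $I(L)=B(L)$ and we multiply by $\nu$. If $Z$ is fixed, then $A(L)_n$ contains all the elements of $A(L)$ of degree $\le n-1=m+3$.

$\bullet$ \emph{Degrees $i>m$, $i\ge0$.} The stalk of $\cB_{\p-\e}$ has no cohomology, by Lemma~\ref{cone}(b). In the exact sequence
\[
H^{i+3}(\cA_x)\to H^i(\cI_x)\to H^{i+4}(\cK_x),
\]
the first term vanishes by \eqref{A}, since the orbit has dimension at most $2$. The last term vanishes by Lemma~\ref{cone}(c).
\end{proof}

\subsection{The kernel away from the fixed points}

\begin{proposition}\label{trunc}
\begin{enumerate}[\rm(a)]
\item At a regular point, the inclusions $\cB_x\subset\cK_x\subset\cE_x$ are quasi-isomorphisms.
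\item Let $x\in S$ and $n=\p(S)$. The inclusions of $\cI_x$, $\cB_x$, $\cK_x$ in $\cE_x$ induce isomorphisms in degrees at most $n-2$, $n$, $n+2$ respectively. Above these degrees the three complexes have no cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the Poincar\'e lemma on a slice, the cohomology of $\cI_x=\cB_x$ is $\R$, in degree $0$. By \eqref{A}, $H^*(\cA_x)$ is spanned by $1$ and by a class of degree $3$ that is nonzero on the orbit. The operator $\lambda$ sends this class to a nonzero constant. Hence the cohomology of $\cK_x$ is also $\R$, in degree $0$. Now \eqref{shift} gives $H^i(\cE_x/\cK_x)\cong H^{i-4}(\cE_x/\cK_x)$, so these groups vanish by induction on $i$.

(b) By (a), $B(L)\to E(L)$ is a quasi-isomorphism. Lemma~\ref{cone} then gives the claim for $\cB_x$, and likewise for the stalk of $\cB_{\p-\e}$. Proposition~\ref{image} gives it for $\cI_x$. In particular $\cE_x/\cI_x$ is acyclic in degrees $\le n-2$. By \eqref{shift}, $\cE_x/\cK_x$ is acyclic in degrees $\le n+2$. Lemma~\ref{cone}(c) gives the vanishing for $\cK_x$.
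\end{proof}

Let $\cL^\pm$ be the eigensheaves of $j$ in the direct image of $\R$ under $S^{\T}\to S^{\T}/\Z_2=S/\G$. Their cohomology is $H^*(S^{\T})^\pm$. By \eqref{S} and \eqref{A}, the only cohomology sheaves of $\cA$ over $S/\G$ are $\cH^0=\cL^+$ and $\cH^2=\cL^-$. So \eqref{u} gives, over $S/\G$,
\[
\cH^{4m}(\cE)=u^m\cL^+,\qquad\cH^{4m+2}(\cE)=u^m\cL^-,\qquad\cH^{\rm odd}(\cE)=0\qquad(m\ge0).
\]
The only even integer $i$ with $\p(S)<i\le\p(S)+2$ is $a_S$, and $(-1)^{a_S/2}=\epsilon_S$. Proposition~\ref{trunc} therefore yields the following.

\begin{corollary}\label{away}
The complexes $\cC$ and $\cE/\cK$ are acyclic at regular points. Over $S/\G$, the only cohomology sheaf of $\cC$ is $\cH^{a_S}(\cE)=\cL^{\epsilon_S}$, in degree $a_S$. Those of $\cE/\cK$ are the $\cH^i(\cE)$ with $i>a_S$.\qed
\end{corollary}

\subsection{The kernel at the fixed points}
For each $S$, take the $\PS$-intersection forms of sign $\epsilon_S$ on $\overline S^{\,\T}$, push them forward to $M/\G$, and raise degrees by $a_S$. Let $\cX$ be the locally finite sum of these complexes. It is fine, and its global cohomology is $\Ex^*$. Let $o_Q$ be the orientation sheaf of the normal bundle of $Q$ in $M^{\T}$.

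\begin{proposition}\label{fixed}
In the derived category of sheaves on $M/\G$ there is a distinguished triangle
\[
\cC\longrightarrow\cX\longrightarrow\bigoplus_{Q\ \mathrm{critical}}o_Q[-\p(Q)]\xrightarrow{\ +1\ }.
\]
\end{proposition}

\begin{proof}
$\bullet$ \emph{Step 1: the morphism.} The complexes $\iota^*\cC$ and $\iota^*\cX$ are acyclic outside the disjoint closed sets $S/\G$. On each of these they have the same single cohomology sheaf, by Corollary~\ref{away} and the Poincar\'e lemma. So they are isomorphic in the derived category.

Let $\sigma$ be the truncation over the closed set $F_3$ \cite[\S1.14]{GM}. That is, $\sigma\cF\subset\cF$ has stalk $\sigma_{\p(Q)}\cF_x$ for $x\in Q$, and stalk $\cF_x$ elsewhere. The functor $\sigma$ preserves quasi-isomorphisms.

Let $x\in Q$ and $n=\p(Q)$. The homotopy of Lemma~\ref{cone} is equivariant, so it also applies to $\cX$. Since $a_S+\PS(Q)=n$, it identifies $\cX_x$ with $\sigma_n(\iota_*\iota^*\cX)_x$. Thus $\cX\simeq\sigma R\iota_*\iota^*\cX$. By the same lemma, $\cC_x\simeq\sigma_nK(L)/\sigma_nB(L)$ has no cohomology above degree $n$. We obtain a morphism
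\[
\cC\simeq\sigma\cC\longrightarrow\sigma R\iota_*\iota^*\cC\simeq\sigma R\iota_*\iota^*\cX\simeq\cX ,
\]
which is an isomorphism away from $F_3$. At $x$ it is the inclusion
\[
\sigma_nK(L)/\sigma_nB(L)\subset\sigma_nC(L).
\]
The quotient is concentrated in degree $n$, where it equals
\[
\Delta=\coker\bigl(H^n(K(L))\to H^n(C(L))\bigr).
\]

\smallskip
$\bullet$ \emph{Step 2: the group $\Delta$.} The set $Y=L^{\T}$ is the unit sphere of $V^{\T}$, of dimension $k-1$ with $k=k_Q$. Below, $S$ ranges over the strata that meet $Y$. Corollary~\ref{away}, applied to $L$, gives
\[
H^n(C(L))=\bigoplus_SH^{n-a_S}(Y\cap S)^{\epsilon_S}.
\]
If $k=0$, then $\Delta=0$. Otherwise let $a=\max a_S$ and $\epsilon=(-1)^{a/2}$. We claim that
\begin{equation}\label{claim}
\Delta=\widetilde H^{\,n-a}(Y)^{\epsilon}.
\end{equation}
The right side is a quotient of $H^n(C(L))$, so we may assume that $H^n(C(L))\ne0$.

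Put $J=E(L)/K(L)$ and consider the exact sequence
\[
H^{n-1}(E(L))\to H^{n-1}(J)\to H^n(K(L))\to H^n(E(L))\to H^n(J).
\]
Since $\p\le\overline t$, the sphere $L$ has dimension $>n$. So, by \eqref{u}, $H^*(E(L))$ agrees with $\R[u]$ in degrees $\le n$. By Corollary~\ref{away}, the hypercohomology spectral sequence of $J$ has $(r,s)$-term
\[
\bigoplus_{a_S<s}H^r(Y\cap S)^{(-1)^{s/2}}\quad\text{for $s$ even},\qquad0\quad\text{for $s$ odd}.
\]

The first arrow of the exact sequence is onto. Indeed, if $k=1$, then $n$ is even and $H^*(J)$ lies in even degrees. If $k\ge2$, then $Y$ is connected, there is a single $S$, and $n$ is $a$ or $a+k-1$. In total degree $\le n$ only terms with $r=0$ then occur, so $H^{n-1}(J)$ is zero or spanned by a power of $u$.

Hence $H^n(K(L))$ is the kernel of the last arrow. A class $u^m$ vanishes in $H^{4m}(J)$ exactly when $4m\le a_S$ for all $S$: in that case $H^{4m}(J)=0$, and otherwise $u^m$ is nonzero in a stalk. So $H^n(K(L))$ is a line if $4\mid n$ and $n\le a_S$ for all $S$, and it is zero otherwise. The generator of this line maps, in $H^n(C(L))$, to the function $1$ on those $Y\cap S$ for which $a_S=n$.

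If all the $a_S$ are equal, the image of $H^n(K(L))$ therefore consists of the constant functions contained in $H^{n-a}(Y)^\epsilon$. This is \eqref{claim}. If not, $Y$ consists of two points, each fixed by $j$, with values $a'<a$. Then $4\mid n$, $n\in\{a',a\}$, and $H^n(C(L))$ is a line. It is in the image if $n=a'$, and it is not if $n=a$. This is again \eqref{claim}.

The only nonzero reduced cohomology group of $Y$ is $\widetilde H^{k-1}(Y)$. It is the orientation line of $V^{\T}$, on which $j$ acts by its determinant. So $\Delta\ne0$ exactly when \eqref{critical} holds. The identifications above are locally constant along $Q$, so the groups $\Delta$ then form the sheaf $o_Q$.
\end{proof}

\section{The Gysin braid}

\begin{theorem}\label{main}
Consider a mobile action of $\G$ on $M$ and a perversity $\overline0\le\p\le\overline t$.
\begin{enumerate}[\rm(a)]
\item With $H^*(C)$ in place of $\Ex^*$, the diagram \eqref{braid} is an exact commutative braid.
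\item If no fixed stratum is critical, then $H^*(C)\cong\Ex^*$. So \eqref{braid} is an exact commutative braid as it stands.
\item In general there is a long exact sequence
\[
\cdots\to H^i(C)\to\Ex^i\to\prod_{Q\ \mathrm{critical}}H^{i-\p(Q)}(Q;o_Q)\to H^{i+1}(C)\to\cdots .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The sequences $1,2,3,4$ are the long exact sequences of the pairs
\[
B\subset A,\qquad K/B\subset A/B,\qquad K\subset A,\qquad B\subset K .
\]
Their triangles and diamonds commute by the naturality of connecting maps (cf.~\cite{Wa}). We have $H^*(B)=H^*_\p(M/\G)$ by definition, and $H^*(A)=H^*(M)$ by \eqref{A}. Proposition~\ref{image} gives $H^*(A/K)=H^{*-3}(I)\cong H^{*-3}_{\p-\e}(M/\G)$. This proves (a). Taking hypercohomology in Proposition~\ref{fixed} gives (c), and (b) follows.
\end{proof}

The next example shows directly that (b) needs its hypothesis. It uses only the cone formula, that is, the radial homotopy of Lemma~\ref{cone} applied to a whole vector space.

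\begin{example}\label{counter}
Let $k=1$ or $3$, and $M=(\R^3)^k\times\mathbb H$. The group $\G$ acts by rotations on each $\R^3$ and by left multiplication on $\mathbb H$. There are two singular strata: the origin $Q$, and the set $S$ of nonzero points $(v_1,\dots,v_k,0)$ with collinear $v_i$. We have $\overline S^{\,\T}=\R^k$, on which $j$ acts as $-\mathrm{id}$.

Take $\p(S)=0$ and $\p(Q)=k+1$. Then $\overline0\le\p\le\overline t$ and $\PS(Q)=k-1$. The cone formula gives
\[
\Ex^{k+1}=H^{k-1}(\Sp^{k-1})^-=\R\qquad\text{and}\qquad H^{k+2}_\p(M/\G)=0 .
\]
Since $H^{k+1}(M)=0$, sequence $1$ gives $H^{k+1}(G)=0$. Moreover $H^{k-3}_{\p-\e}(M/\G)=0$. For $k=1$ the degree is negative, and for $k=3$ a constant function that vanishes near $S$ is zero. Hence the portion
\[
H^{k-3}_{\p-\e}(M/\G)\to\Ex^{k+1}\to H^{k+1}(G)
\]
of sequence $2$ reads $0\to\R\to0$, and no choice of maps makes it exact.
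\end{example}

\begin{remarks}
(a) The discrepancy with \cite{RS25} arises in the proof of its Lemma~3.5. There the complex $\sigma_nK(L)/\sigma_nB(L)$ of a cone is identified with $\sigma_nC(L)$. The two differ by the group $\Delta$.

(b) Every critical stratum gives a counterexample. For the linear action on its normal space, all the vertices of the braid are finite dimensional. By Theorem~\ref{main}(c), the Euler characteristics of $H^*(C)$ and $\Ex^*$ differ by one. So sequence $2$ cannot be exact with $\Ex^*$.

(c) No stratum is critical if the action has no fixed points or is semi-free. The same holds for any action if $\p=\overline0$ or $\p=\overline t$, since $\PS(Q)$ is then $-2$ or $k_Q$.

(d) The correction can usually be absorbed in the perversity. Call a critical stratum $Q$ \emph{exceptional} if $k_Q=1$, $j$ acts trivially on $V^{\T}$, and the two points of $Y$ have the same value of $a_S$. At any other critical stratum, Step 2 shows that $H^n(K(L))\to H^n(C(L))$ is zero. Step 1 then works with the truncation in degree $n-1$. So, if there is no exceptional stratum, $H^*(C)$ is given by formula \eqref{ex} after lowering $\PS(Q)$ by one at each critical $Q$.
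\end{remarks}

\end{document}
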